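\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,amscd,longtable}

\newtheorem{Lem}{Lemma}
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem{Cor}[Lem]{Corollary}
\newtheorem{Example}[Lem]{Example}

\newcommand{\g}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fc}{\mathfrak c}
\newcommand{\ft}{\mathfrak t}
\newcommand{\CC}{\mathbf C}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cK}{\mathcal K}
\newcommand{\Spec}{\mathrm{Spec}\,}

\begin{document}
\begin{center}
{\bf Weyl groups and Q-factorial terminalizations\\ for all coverings of nilpotent orbit closures}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.4cm}

\begin{abstract}
Let $X\to\bar O$ be the finite covering associated with an arbitrary \'etale covering of a nilpotent orbit $O$ in a complex semisimple Lie algebra. We construct the universal Poisson deformation of $X$ over an explicit subvariety of the Slodowy slice to $O$. From it we determine the Weyl group $W(X)$ and the number of {\bf Q}-factorial terminalizations of $X$, for every covering in every simple Lie algebra. In the classical types, spin coverings included, the answer is a closed formula in the partition of $O$ and the subgroup of $\pi_1(O)$. In the exceptional types $W(X)$ is the full relative Weyl group, apart from 36 listed cases.
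\end{abstract}

\begin{center}
{\bf Introduction}
\end{center}

Let $G$ be a simply connected complex semisimple group with Lie algebra $\g$, and let $X^0\to O$ be a connected \'etale covering of a nilpotent orbit. Then $X=\Spec\CC[X^0]$ is a conical symplectic variety, finite over $\bar O$. We write $\nu(X)$ for the number of its {\bf Q}-factorial terminalizations, counted up to isomorphism over $X$. This article computes $\nu(X)$, together with the Weyl group $W(X)$ which controls it.

Let $Q\subset G$ be a parabolic subgroup with Levi part $L$, and let $\fn$ be the nilradical of its Lie algebra $\mathfrak q$. Let $X'\to\bar O'$ be an $L$-equivariant covering of the same kind for $\fl$. We say that $X$ is {\em induced} from $(L,X')$ if $X^0$ is the open $G$-orbit of $Y=G\times^Q(\fn\times X')$. A covering which is not induced from a proper Levi subgroup is {\em birationally rigid}. Every $X$ is induced from a unique birationally rigid pair, which we call its {\em core}. Let $\fk$ be the center of $\fl$ for the core. The roots cut out hyperplanes in $\fk$, the {\em walls}, and $W(X)$ is a reflection subgroup of $W'=N_G(L)/L$. If $N$ is the number of conjugacy classes of parabolic subgroups with Levi part $L$, then
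\begin{equation}\label{count}
\nu(X)=\sharp\{\text{chambers of }\fk_{\mathbf R}\}/|W(X)|=N\cdot[W':W(X)].
\end{equation}

Namikawa \cite{Na4} described $W(X)$ as the kernel of a homomorphism from an extension of $W'$ to $\mathrm{Aut}(X/\bar O)$. He assumed that $X'$ is the maximal $L$-equivariant covering and that $W'$ stabilizes $O'$. For universal coverings in the classical types he also decided which reflections lie in the kernel. Losev \cite{Lo} had treated the case where $X'$ is the normalization of $\bar O'$, and the description as a kernel was extended to all coverings in \cite[\S 7.2]{LMM}. Explicit values of $W(X)$ follow from the known singularities in codimension 2 for the trivial covering \cite{FJLS,Ma} and, in types $B$, $C$, $D$, for the maximal covering equivariant under the adjoint group \cite{Ma}. Cores were computed for universal coverings in the classical types by Namikawa \cite{Na3}, and for all coverings in the exceptional types by Westaway \cite{We}; see also \cite{Fu}, \cite[\S 7.6]{LMM} and \cite{MM}.

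Our description of $W(X)$ needs no hypothesis on $X$, and it does not require the core to be known. Take an $\mathfrak{sl}_2$-triple $(e,h,f)$ with $e\in O$, its centralizer $C\subset G$, and the Slodowy slice $S=e+\g_f$. We can write $X^0=G/\Gamma G_e^\circ$ with $C^\circ\subset\Gamma\subset C$. Put
$$S_\Gamma:=\{x\in S\;\vert\;\dim G_x=\dim G_e,\;\; C\cap G_x^\circ\subset\Gamma\subset G_x\}.$$
In \S 1 we prove that $S_\Gamma$ is an affine space and that the varieties $\Spec\CC[G/\Gamma G_x^\circ]$, $x\in S_\Gamma$, form the universal Poisson deformation of $X$. The group $W(X)$ is the monodromy group of the eigenvalues of $x\in S_\Gamma$ (Theorem \ref{main}). This use of the slice goes back to Katsylo's work on sheets \cite{Ka}. For the covering attached to a non-singular sheet, Fr\"uh \cite[\S 8]{Fr} observed that Katsylo's slice parametrizes the Poisson deformations.

In \S 2 we deduce a linear criterion for a reflection to lie in $W(X)$. In \S 3 we obtain closed formulas for $W(X)$ and $\nu(X)$, for all coverings in the classical types (Theorems \ref{typeA} and \ref{typeBCD}). In \S 4 we settle the exceptional types (Theorem \ref{exceptional}). Some examples are given in \S 5.
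\vspace{0.2cm}

\begin{center}
\S\ {\bf 1}. Universal Poisson deformations and Slodowy slices
\end{center}

We identify $\g$ with $\g^*$ by an invariant form $(\;,\;)$, and write $x=x_s+x_n$ for the Jordan decomposition. Let $\ft\supset\fk$ be a Cartan subalgebra with Weyl group $W$. The scaling of $O$ by $c^2$ lifts to a $\CC^*$-action on $X$, for which the Poisson bracket has degree $-2$. We use the following two results.

(A) (\cite[Corollary 4.3]{Ma}, \cite[\S 2.4, \S 7.2]{LMM}) Induction is transitive and independent of $Q$. Every covering, for any connected reductive group, has a core, unique up to conjugacy. For the core, $Y\to X$ is a {\bf Q}-factorial terminalization, and $\cY=G\times^Q((\fk+\fn)\times X')\to\fk$ is the universal Poisson deformation of $Y$.

(B) (\cite{Na1}, \cite[Main Theorem, Remark 10]{Na2}) $W(X)$ is a real reflection group on $\fk$, and there is a $\CC^*$-equivariant diagram
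$$\begin{CD}
\cY @>>> \cX\\
@VVV @VVV\\
\fk @>>> B:=\fk/W(X)
\end{CD}$$
in which $\cX\to B$ is the universal Poisson deformation of $X$. In particular its Kodaira--Spencer map at $0$ is bijective. The ring $\CC[\cX]$ is positively graded, $\fk^*$ has degree $2$, and $\CC[\cY]=\CC[\cX]\otimes_{\CC[B]}\CC[\fk]$. Each fiber $\cY_t$ maps birationally onto a fiber of $\cX$. The points $t$ for which this map is not an isomorphism form a real hyperplane arrangement with $\nu(X)\,|W(X)|$ chambers.

If $t$ lies on no wall, then $\cY_t=G\times^L(t\times X')$ is affine. Otherwise $\cY_t$ contains the complete variety $G_t/(G_t\cap Q)$ of positive dimension. So the arrangement in (B) consists of the walls. It has $N|W'|$ chambers. Together with the inclusion $W(X)\subset W'$, which is recovered below, this gives (\ref{count}).

The Lie algebra $\CC[\cX]_2$ is a central extension of $\CC[X]_2$ by $\CC[B]_2$. As $\g$ is semisimple, the homomorphism $\g\to\CC[X]_2$ lifts uniquely to $\CC[\cX]_2$. Thus $G$ acts on $\cX$ over $B$ with a moment map $\mu:\cX\to\g$. The same uniqueness for $\CC[\cY]_2$ shows that $\cY\to\cX$ respects the $G$-actions and the maps to $\g$. By the graded Nakayama lemma, $\cX\to\g\times B$ is finite.

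Let $\lambda:\CC^*\to G$ be the cocharacter defined by $h$. Composing the action of $c\in\CC^*$ with that of $\lambda(c)^{-1}$ gives the {\em Kazhdan action} on $\cX$ and on $\g$. It commutes with $C$ and contracts $S$ to $e$. Recall also that $G\times S\to\g$ is smooth.

\begin{Lem}\label{sections}
There is a $C$-equivariant isomorphism $\mu^{-1}(S)\cong C/\Gamma\times B$ over $B$. Let $s:B\to\cX$ be the section through the base point of $X^0$, and let $K_b\subset G$ be the stabilizer of $s(b)$. Then $K_b\cap C=\Gamma$. The map $G\times B\to\cX$, $(g,b)\mapsto g\,s(b)$, is smooth. Its image $\cX^0$ meets each fiber $\cX_b$ in the open orbit, whose complement has codimension at least $2$.
\end{Lem}

{\em Proof}. The map $G\times\mu^{-1}(S)\to\cX$ is a base change of $G\times S\to\g$, so it is smooth. Hence $\mu^{-1}(S)$ is flat over $B$. Since $S$ meets $\bar O$ transversally in the single point $e$, the fiber over $0$ is the reduced set $C/\Gamma$.

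The scheme $\mu^{-1}(S)$ is finite over $S\times B$, so the Kazhdan grading on its coordinate ring is bounded below. By the graded Nakayama lemma it is finite over $B$. The branch locus is closed, $\CC^*$-stable and does not contain $0$; hence it is empty. As $B$ is an affine space, the covering is trivial. The group $C$ permutes its sheets as it permutes their central points. This gives the isomorphism, the equality $K_b\cap C=\Gamma$, and the smoothness.

The ring $\CC[\cX_b]$ has a filtration with associated graded ring $\CC[X]$. So $\cX_b$ is normal and irreducible, and $G\,s(b)$ is its open orbit. The fiber $\cX_b$ is finite over the closure of an adjoint orbit. Thus it has finitely many orbits, all of even dimension. $\square$

\begin{Lem}\label{immersion}
The map $\beta:=\mu\circ s:B\to S$ is a closed immersion.
\end{Lem}

{\em Proof}. The homomorphism $\beta^*:\CC[S]\to\CC[B]$ respects the positive gradings. It is therefore enough to show that $d\beta_0$ is injective. Put $D=\Spec\CC[\epsilon]$, and let $v:D\to B$ be a tangent vector at $0$ with $d\beta_0(v)=0$. Let $\cX_D\supset\cX^0_D$ be the pull-backs by $v$.

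The map $G\times D\to\cX^0_D$ is faithfully flat, and its composite with $\mu$ is $g\mapsto g\cdot e$. Hence $\mu$ maps $\cX^0_D$ into the reduced subscheme $O$. The resulting Poisson morphism $\cX^0_D\to O\times D$ is \'etale, because both sides are flat over $D$ and $X^0\to O$ is \'etale. \'Etale coverings extend uniquely over nilpotent thickenings, so $\cX^0_D\cong X^0\times D$ over $O\times D$. Both Poisson structures come from $O\times D$, and thus they agree.

Since $\CC[X]=\CC[X^0]$, the five lemma gives $\CC[\cX_D]=\CC[\cX_D^0]$. So $\cX_D$ is the trivial Poisson deformation of $X$, and $v=0$ by (B). $\square$
\vspace{0.2cm}

Put $\cK:=\{x\in S\;\vert\;\dim G_x=\dim G_e\}$.

\begin{Lem}\label{converse}
Let $x\in\cK$, $G_x^\circ\subset K\subset G_x$ and $M=G_{x_s}$. The covering $M/K\to M\cdot x_n$ induces the covering of $O$ with $\Gamma=K\cap C$. For this $\Gamma$ there is $b\in B$ with $\beta(b)=x$ and $K_b=K$.
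\end{Lem}

{\em Proof}. Let $(L,X')$ be the core of the $M$-covering $M/K$. It is also the core of the induced $G$-covering $X_1\to\bar O_1$. Form $\cY$ and $\cX$ for $X_1$, and put $t=x_s\in\fk$. After a conjugation by $M$, there is a point $(n,\xi)\in(\fn\cap\fm)\times X'$ over $x_n$ whose stabilizer in $Q\cap M$ is $K$.

The point $\eta=[1,(t+n,\xi)]\in\cY_t$ lies over $x$. Its stabilizer is contained in $Q\cap G_x\subset Q\cap M$, so it equals $K$. As $\dim G/K=\dim\cY_t$, the orbit of $\eta$ is open. By (B), the image of $\eta$ in $\cX$ also has stabilizer $K$.

The closed cone $G\cdot(\CC t+\fn+\bar O')$ contains $x$, and so it contains $e$ by the Kazhdan action. Its nilpotent elements form $\bar O_1$. Since $\dim O_1=\dim G\cdot x=\dim O$, we get $O_1=O$. Now the image of $\eta$ lies on one of the sheets of $\mu^{-1}(S)$. Take the central point of this sheet as the base point and apply Lemma \ref{sections}. $\square$
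\vspace{0.2cm}

The case $K=G_x$ gives the following statement, which is essentially Katsylo's theorem \cite{Ka}.

\begin{Cor}\label{katsylo}
The orbit of $x\in\g$ meets $\cK$ if and only if the nilpotent orbit $G_{x_s}\cdot x_n$ induces $O$. For $x\in\cK$ we have $C^\circ\subset C_x$ and $G\cdot x\cap S=C\cdot x$. Moreover $[C:C_x]$ is the degree of the generalized Springer map of this induction.
\end{Cor}

{\em Proof}. For any $x$, the construction above realizes $G\cdot x$ as the open orbit of a fiber of $\cX$, for the covering induced from $G_{x_s}\cdot x_n$. All the assertions now follow from Lemmas \ref{sections} and \ref{converse}. $\square$

\begin{Thm}\label{main}
Let $X=\Spec\CC[G/\Gamma G_e^\circ]$ be any covering of $\bar O$.

(1) $S_\Gamma$ is closed in $S$, and $\beta$ is an isomorphism $\fk/W(X)\cong S_\Gamma$. The universal Poisson deformation of $X$ is the spectrum of the $\CC[S_\Gamma]$-algebra
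$$\{\psi\in\CC[G\times S_\Gamma]\;\vert\;\psi(gk,x)=\psi(g,x)\text{ for all }k\in\Gamma G_x^\circ\}.$$
Its fiber over $x$ is $\Spec\CC[G/\Gamma G_x^\circ]$ with the Kostant--Kirillov bracket.

(2) For general $x\in S_\Gamma$, the core of $X$ is given by $L=G_{x_s}$ and the covering $L/\Gamma G_x^\circ$ of $O'=L\cdot x_n$.

(3) $W(X)\subset W'$, and every irreducible component of $\ft\times_{\ft/W}S_\Gamma$ is a ramified Galois covering of $S_\Gamma$ with group $W(X)$. If $d_1,d_2,\dots$ are the degrees of $W(X)$ on $\fk$, then $\mathrm{ad}\,h$ has the eigenvalues $2-2d_j$ on $T_eS_\Gamma$.
\end{Thm}

{\em Proof}. Let $x=\beta(b)$. By Lemma \ref{sections} we have $x\in\cK$, $G_x^\circ\subset K_b\subset G_x$ and $K_b\cap C=\Gamma$. Hence $x\in S_\Gamma$. Conversely, let $x\in S_\Gamma$ and put $K=\Gamma G_x^\circ$. Then $K\cap C=\Gamma(C\cap G_x^\circ)=\Gamma$. By Lemma \ref{converse}, $x=\beta(b)$ and $K_b=K$ for some $b$. With Lemma \ref{immersion} we get $B\cong S_\Gamma$, and $K_b=\Gamma G_{\beta(b)}^\circ$ for every $b$.

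The variety $\cX$ and its fibers are normal. So $\CC[\cX]=\CC[\cX^0]$ and $\CC[\cX_b]=\CC[G/K_b]$. Descent along the smooth surjection $G\times B\to\cX^0$ completes the proof of (1). Assertion (2) follows because $\cY_t=G\times^L(t\times X')$ for general $t$.

Let $\phi:\fk\to S_\Gamma$ be the quotient map by $W(X)$. The semisimple part of $\phi(t)$ is conjugate to $t$. Thus $\sigma t\in W\cdot t$ for all $\sigma\in W(X)$ and $t\in\fk$. It follows that $\sigma$ is the restriction of an element of $W$, so $\sigma\in W'$. The graph of $\phi$ is a component of $\ft\times_{\ft/W}S_\Gamma$, and $W$ permutes the components transitively. The last assertion holds because $\phi$ is equivariant for the Kazhdan action. $\square$
\vspace{0.2cm}

\begin{center}
\S\ {\bf 2}. The reflections in $W(X)$
\end{center}

Each wall is the center of a Levi subalgebra $\fm\supset\fl$. Let $\fm_1$ be the unique simple factor of $\fm$ not contained in $\fl$. Put $\fl_1=\fl\cap\fm_1$, and let $O_1$ be the component of $O'$ in $\fl_1$. We call $(\fm_1,\fl_1,O_1)$ the {\em triple} of the wall. Let $a$ span $\fk\cap\fm_1$. Take any $y\in O_1+(\fn\cap\fm_1)$ which lies in the orbit of $\fm_1$ induced from $O_1$.

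The fixed hyperplane of a reflection in $W'$ is a wall, and the reflection comes from the Weyl group of $\fm_1$. We call a wall a {\em mirror} if its reflection lies in $W(X)$.

\begin{Prop}\label{mirror}
A wall is a mirror if and only if $a\in[\fm_1,y]$, that is, if and only if $(a,\cdot)$ vanishes on the centralizer of $y$ in $\fm_1$.
\end{Prop}

{\em Proof}. Add to $y$ a point of the remaining components of $O'$, and call the sum $\tilde y$. Let $t$ be a general point of the wall. The centralizer of $t+\tilde y$ is $\fm_{\tilde y}$, which has dimension $\dim G_e$. The line $c\mapsto t+ca+\tilde y$ lifts to $\cY$, and the image of the lift in $\cX$ lies in $\cX^0$ for small $c$. By Lemma \ref{sections} there is an analytic curve $g(c)\in G$ such that
$$t+ca+\tilde y=g(c)\cdot\phi(t+ca).$$
Hence $a\equiv g(0)\cdot d\phi_t(a)$ modulo $[\g,t+\tilde y]=\fm^\perp\oplus[\fm,\tilde y]$. For $x\in\cK$ we have $\g=[\g,x]\oplus\g_f$. So $d\phi_t(a)=0$ exactly when $a\in[\fm_1,y]$.

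If the wall is a mirror, then $\phi(t+ca)$ is even in $c$, and $d\phi_t(a)=0$. If not, then $t$ has trivial stabilizer in $W(X)$, and $d\phi_t$ is injective by Theorem \ref{main}. $\square$

\begin{Cor}\label{easy}
(1) $W(X)$ and $\nu(X)$ depend only on $(L,O')$, and not on $X'$.

(2) If the reductive centralizer of $y$ in $\fm_1$ has zero center, then the wall is a mirror.

(3) If $W(X)$ fixes a nonzero vector of $\fk$, then $\Gamma$ fixes a nonzero vector of $\fc:=\mathrm{Lie}(C)$.
\end{Cor}

{\em Proof}. (1) is clear from the proposition. The centralizer of $y$ in $\fm_1$ lies in $\mathfrak q$, since the generalized Springer map is finite over $y$. The form $(a,\cdot)$ vanishes on $[\mathfrak q,\mathfrak q]$ and on the nilpotent elements of $\mathfrak q$. This gives (2). In (3) one of the degrees of $W(X)$ is $1$. So $T_eS_\Gamma$ meets $\g_f\cap\g_h=\fc$ nontrivially, and $\Gamma$ acts trivially on $S_\Gamma$. $\square$
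\vspace{0.2cm}

\begin{center}
\S\ {\bf 3}. Classical Lie algebras
\end{center}

Let $p=[p_1,p_2,\dots]$ be the Jordan type of $e$, continued by zeros. For $x\in\g$, let $P_1,P_2,\ldots\in\CC[\tau]$ be the invariant factors of $x$, with $P_{i+1}$ dividing $P_i$. We begin with type $A$ (compare \cite{Na3} and \cite[\S 7.6]{LMM}).

\begin{Thm}\label{typeA}
Let $\g=\mathfrak{sl}_n$ and let $X\to\bar O$ have degree $d$. Put $n_i=(p_i-p_{i+1})/d$ and $r=\sum n_i$. Then $\dim\fk=r-1$, $W(X)=\prod_i\mathfrak S_{n_i}$ and $\nu(X)=r!/\prod_i n_i!$.
\end{Thm}

{\em Proof}. By Corollary \ref{katsylo}, the orbit of $x$ meets $\cK$ if and only if $\deg P_i=p_i$ for all $i$. The group $G_x/G_x^\circ$ is generated by $Z(G)$, and its order is the greatest common divisor of the sizes of the Jordan blocks of $x$. In particular $C=Z(G)C^\circ$ fixes every $x\in\cK$. Moreover $x\in S_\Gamma$ exactly when $d$ divides all these sizes, that is, when every $P_i/P_{i+1}$ is a $d$-th power.

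By Theorem \ref{main}, $\fl$ is the traceless part of $\bigoplus_i\mathfrak{gl}_{di}^{\oplus n_i}$, and $O'$ has type $[d^i]$ on each $\mathfrak{gl}_{di}$. There are $r!$ chambers. A wall which joins $\mathfrak{gl}_{di}$ and $\mathfrak{gl}_{dj}$ carries a reflection of $W'$ only if $i=j$. In that case $y$ has type $[(2d)^i]$, so the wall is a mirror by Corollary \ref{easy}, (2). $\square$
\vspace{0.2cm}

Now let $V$ be a symplectic or an orthogonal space, let $\hat G$ be its full isometry group, and let $\g=\g(V)$ be the Lie algebra of $\hat G$. Call an integer $b\ge0$ {\em good} if it is even in the symplectic case, or odd in the orthogonal case. Call it {\em bad} otherwise. In the Jordan type of a nilpotent element the rows of bad length, read from the top, fall into {\em pairs} $(i,i+1)$ of equal length. A {\em block} is a pair or a single row of good length. We write $[i\in I]$ for $1$ if $i\in I$ and for $0$ otherwise.

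For $x\in\g$, let $p'$ be its Jordan type on the generalized kernel $V_0$. Then
$$P_i/P_{i+1}=\tau^{p'_i-p'_{i+1}}F_i(\tau^2),\qquad F_i\text{ monic},\quad F_i(0)\ne0.$$
The $\hat G$-orbits in $\g$ are classified by the data $(p',F_1,F_2,\dots)$, and the $F_i$ can be chosen freely. Put $l_i=\deg F_i$ and
$$I(x):=\{i\;\vert\;(i,i+1)\text{ is a pair of }p',\;l_i>0\},\quad
E(x):=\{i\;\vert\;p'_i=p'_{i+1}\text{ is good}\}.$$

We recall how $0\times O_q$ is induced from $\mathfrak{gl}_i\oplus\g(V')$ (\cite[Theorem 7.3.3]{CM}, \cite[\S 4.2]{Ma}, \cite{Na3}). One adds $2$ to the first $i$ rows of $q$. If $(i,i+1)$ is a pair of $q$, one then moves a box from row $i$ to row $i+1$. In the latter case the generalized Springer map is not birational, unless $V'$ is orthogonal and $q$ has no odd part.

Nilpotent orbits of general linear algebras are birationally induced from zero orbits. So the induction of $G_{x_s}\cdot x_n$ amounts to $l_i$ such steps for each $i$, starting from $p'$. By Corollary \ref{katsylo}, $\hat G\cdot x$ meets $\cK$ if and only if
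\begin{equation}\label{induced}
p_i=p'_i+2\sum_{j\ge i}l_j-[i\in I(x)]+[i-1\in I(x)]\quad\text{for all }i.
\end{equation}
With $c_i:=\sharp(\{i-1,i+1\}\cap I(x))$ this reads
\begin{equation}\label{gaps}
p_i-p_{i+1}=(p'_i-p'_{i+1})+2l_i-2[i\in I(x)]+c_i.
\end{equation}
By the classification there is an $x$-stable orthogonal decomposition $V=\bigoplus_\alpha V_\alpha$, indexed by the blocks $\alpha$ of $p'$, such that $x_\alpha:=x|_{V_\alpha}$ has the invariant factors $(P_j)_{j\in\alpha}$. Formula (\ref{induced}), applied to $x_\alpha$, gives the partition $(p_j)_{j\in\alpha}$.

\begin{Lem}\label{wall}
Suppose that a wall joins $\mathfrak{gl}(U)$ and $\g(V_0)$ to $\g(U\oplus V_0\oplus U^*)$, and that $O'$ has the types $[d^i]$ and $p'$ on these two factors. Then the wall is a mirror, except exactly when $d=1$ and $(i,i+1)$ is a pair of $p'$.
\end{Lem}

{\em Proof}. We work in $\g(U\oplus V_0\oplus U^*)$. Up to a scalar, $(a,\cdot)$ is the trace on $U$. Decompose $a+e'$ into blocks as above, where $e'$ has type $[d^i]\times p'$. Then $U=\bigoplus U_\alpha$. Inducing in each $V_\alpha$ gives an element $y=\bigoplus y_\alpha$ of the induced Jordan type, to which we apply Proposition \ref{mirror}.

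Only the center of the reductive centralizer of $y$ matters. It is a sum of algebras $\mathfrak{so}_2$, one for each good part which occupies exactly two rows. Suppose that the two rows lie in different blocks, one of which is $\alpha$. The isometry $-1_{V_\alpha}$, extended by the identity, preserves $U$ and acts as $-1$ on this $\mathfrak{so}_2$. So the trace vanishes on it.

By (\ref{induced}), two such rows lie in one block $\alpha$ exactly when $d=1$ and $\alpha=(i,i+1)$. Then $U_\alpha$ is a line in $\mathrm{Ker}(y_\alpha)$, and both weights of $\mathfrak{so}_2$ on this kernel are nonzero. So the trace does not vanish. $\square$
\vspace{0.2cm}

Let $\hat C$ be the centralizer of $(e,h,f)$ in $\hat G$. The group $\hat A=\hat C/\hat C^\circ$ is elementary abelian, with a basis $\{z_b\}$ indexed by the distinct positive good parts $b$ of $p$. Put $z_0=1$. Put $u_i=z_{p_i}z_{p_{i+1}}$ if $p_i$ and $p_{i+1}$ are both good, and $u_i=1$ otherwise.

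Following \cite{PT}, we call $i$ a {\em 2-step} if $p_i$ and $p_{i+1}$ are good and occur in no other rows. For a 2-step $i$, let $\theta_i$ be the character of $\hat A$ which is $-1$ on $z_{p_i}$ and $z_{p_{i+1}}$, and $1$ on the other basis elements. If $x\in\cK$, then every $i\in I(x)$ is a 2-step by (\ref{gaps}), and the corresponding $\theta_i$ are independent.

\begin{Lem}\label{stabilizers}
Let $x\in\cK$. Then $\hat C_x/\hat C^\circ=\bigcap_{i\in I(x)}\mathrm{Ker}(\theta_i)$. The subgroup $(\hat C\cap\hat G_x^\circ)/\hat C^\circ$ is generated by the $u_i$ with $i\in I(x)\cup E(x)$.
\end{Lem}

{\em Proof}. Each $x_\alpha$ lies in the Slodowy slice of a triple in $\g(V_\alpha)$ of type $(p_j)_{j\in\alpha}$. The sum of these triples is $\hat G$-conjugate to $(e,h,f)$. An element of $\hat G$ which moves $x$ into $S$ preserves $O$, so $\hat G\cdot x\cap S=\hat C\cdot x$ by Corollary \ref{katsylo}. We may therefore assume that the $V_\alpha$ are stable under $(e,h,f)$.

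Then $-1_{V_\alpha}\in\hat C_x$. Its class in $\hat A$ is $z_{p_j}$ if $\alpha$ is a good row $j$ of $p'$, and it is $u_i$ if $\alpha=(i,i+1)$ with $i\in I(x)$. These classes generate $\bigcap_{i\in I(x)}\mathrm{Ker}(\theta_i)$, which has index $2^m$ for $m=\sharp I(x)$.

On the other hand $[C:C_x]\ge2^m$, by Corollary \ref{katsylo} and the rule recalled above. The only exception is when $V$ is orthogonal, $m>0$ and $p'$ has no odd part. In that case $[C:C_x]\ge2^{m-1}$, and $\hat G_x\subset SO(V)$ while $\hat C\not\subset SO(V)$. So $[\hat C:\hat C_x]\ge2^m$ always, and the first assertion follows.

The group $\hat G_x/\hat G_x^\circ$ has a basis $\{z'_b\}$ indexed by the positive good parts of $p'$. The class of $-1_{V_\alpha}$ in it is $z'_{p'_j}$ for a good row $j$, where $z'_0=1$, and it is trivial for a pair. This determines the map $\hat C_x/\hat C^\circ\to\hat G_x/\hat G_x^\circ$, and its kernel is as stated. $\square$
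\vspace{0.2cm}

Let $H\subset\hat A$ be the image of $\Gamma$. Define
$$J:=\{i\;\vert\;u_i\notin H\},\qquad I:=\{i\;\vert\;i\text{ is a 2-step},\;u_i\in H,\;\theta_i(H)=1\},$$
$$k_i:=\Big\lfloor\frac{p_i-p_{i+1}}2\Big\rfloor+[i\in I]-[i\in J].$$
In the orthogonal case, let $\varepsilon$ generate the kernel of $\mathrm{Spin}(V)\to SO(V)$. Put $d=2$ if $V$ is orthogonal and $\varepsilon\notin\Gamma$, and $d=1$ otherwise. Finally put $n_i=\lfloor k_i/d\rfloor$ and $r=\sum n_i$.

\begin{Thm}\label{typeBCD}
We have $\dim\fk=r$. If $d=1$, then
$$W(X)=\prod_{i\in I}W(D_{n_i})\times\prod_{i\notin I}W(B_{n_i}),\qquad
\nu(X)=2^{\sharp I}\,\kappa\,\frac{r!}{\prod_i n_i!}.$$
Here $W(D_1)$ and $W(B_0)$ are trivial. The factor $\kappa$ is $1-n_1/(2r)$ if $V$ is orthogonal of dimension $2\sum_i i\,n_i$, and it is $1$ otherwise. If $d=2$, then
$$W(X)=\prod_iW(B_{n_i}),\qquad \nu(X)=\frac{r!}{\prod_i n_i!}.$$
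\end{Thm}

{\em Proof}. {\em Step 1: the set $S_\Gamma$.} Put
$$S':=\{x\in\cK\;\vert\;I(x)\subset I,\;E(x)\cap J=\emptyset\}.$$
If $d=1$, then $S_\Gamma=S'$ by Lemma \ref{stabilizers}.

Let $d=2$. Then $S_\Gamma\subset S_{\langle\Gamma,\varepsilon\rangle}=S'$. The cocharacter lattice of a maximal torus of $\hat G_x$ has a basis in which each element acts with weights $\pm1$ on two dual Jordan blocks. Such a cocharacter lifts to $\mathrm{Spin}(V)$ if and only if these Jordan blocks have even size. Hence $\varepsilon\notin G_x^\circ$ if and only if
\begin{equation}\label{spin}
\text{every $F_i$ is a square and $E(x)=\emptyset$.}
\end{equation}
This holds for every $x\in S_\Gamma$. In particular $p$ has no repeated odd part.

Suppose that $p_i$ and $p_{i+1}$ are odd. The two lifts of $u_i$ to $C/C^\circ$ are represented by $\pm\omega_i$, where $\omega_i$ is the Clifford volume element of the sum of the two Jordan blocks. We have $\omega_i^2=(-1)^{(p_i+p_{i+1})/2}$, and $g\in\hat C$ multiplies $\omega_i$ by $\theta_i(g)$. The group $\Gamma/C^\circ\cong H$ is elementary abelian. So $u_i\in H$ implies $\theta_i(H)=1$ and $4\mid p_i+p_{i+1}$. Therefore
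\begin{equation}\label{parity}
i\in I\cup J\text{ whenever $p_i,p_{i+1}$ are odd},\qquad k_i\text{ is even for }i\in I.
\end{equation}

Now let $x\in S'$ satisfy (\ref{spin}). Then $(C\cap G_x^\circ)/C^\circ$ is generated by one lift of each $u_i$, $i\in I(x)$. The group $\Gamma/C^\circ$ also contains one lift of each. As the $\theta_i$ are independent, we can move $x$ by $\hat C$ so that these lifts agree, and then $x\in S_\Gamma$. Thus $\hat C\cdot S_\Gamma$ is the subset of $S'$ defined by (\ref{spin}).

{\em Step 2: its general point.} Let $x\in S_\Gamma$. By (\ref{gaps}) we have $2l_i\le p_i-p_{i+1}+2[i\in I(x)]$. For $i\in J$, equality would give $c_i=0$ and $p'_i=p'_{i+1}$, hence $i\in E(x)$, which is excluded. So $l_i\le k_i$, and therefore $l_i\le dn_i$. If $l_i=dn_i$ for all $i$, then $I(x)=I$ and $p'$ is determined by (\ref{induced}).

We show that this extreme case occurs. Define $p'$ by (\ref{induced}), with $l_i=dn_i$ and with $I$ in place of $I(x)$. Then
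$$p'_i-p'_{i+1}=2(k_i-dn_i)+\begin{cases}1-c_i&\text{if $p_i-p_{i+1}$ is odd,}\\ 2-c_i&\text{if $i\in J$,}\\ -c_i&\text{otherwise.}\end{cases}$$
In the first case $c_i\le1$, since one of $p_i,p_{i+1}$ is bad. In the last case $c_i=0$. Indeed, if $j=i\pm1$ lies in $I$ and $p_i-p_{i+1}$ is even, then $\theta_j(u_i)=-1$, and so $i\in J$. In particular $I$ has no two consecutive elements, and $p'$ is a partition.

The bad rows of $p'$ are the pairs of $p$ and the $(i,i+1)$ with $i\in I$. For all of these the displayed difference is $0$; for $d=2$ we use (\ref{parity}). Hence $p'$ is the Jordan type of a nilpotent element. Take for $F_i$ the $d$-th power of any monic polynomial of degree $n_i$ with nonzero constant term. The resulting orbit meets $\cK$ and has $I(x)=I$.

For $i\in J$ the displayed difference vanishes only if $c_i=2$, and then the two rows of $p'$ are bad. So $E(x)\cap J=\emptyset$. If $d=2$, this gives $E(x)=\emptyset$ by (\ref{parity}). By Step 1 the orbit meets $S_\Gamma$.

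Each $\hat G$-orbit meets $S_\Gamma$ in a finite set. The points just found form a set of dimension $r$, and the other points form a set of smaller dimension. By Theorem \ref{main} we get $\dim\fk=r$ and
$$\fl=\bigoplus_i\mathfrak{gl}_{di}^{\oplus n_i}\oplus\g(V_0),$$
where $O'$ has type $[d^i]$ on each $\mathfrak{gl}_{di}$ and type $p'$ on $V_0$. In particular $\g(V_0)\neq\mathfrak{so}_2$.

{\em Step 3: the mirrors.} Let $t_{ij}$, $1\le j\le n_i$, be the natural coordinates on $\fk$. As in Theorem \ref{typeA}, a wall $t_{ij}=\pm t_{i'j'}$ is a mirror if and only if $i=i'$. By Lemma \ref{wall}, a wall $t_{ij}=0$ is a mirror, except exactly when $d=1$ and $i\in I$.

The hyperplane $t_{ij}=0$ fails to be a wall only if $V$ is orthogonal, $V_0=0$ and $d=i=1$. In that case $(1,2)$ is a pair of $p'$, so $1\in I$. This determines $W(X)$.

The full arrangement of type $B_r$ has $2^rr!$ chambers. Deleting the hyperplanes $t_{1j}=0$ merges in pairs those chambers on which some $t_{1j}$ has the least absolute value. They make up the fraction $n_1/r$ of all chambers. So there are $\kappa\,2^rr!$ chambers for $d=1$, and $2^rr!$ for $d=2$. Now apply (\ref{count}). $\square$
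\vspace{0.2cm}

\begin{center}
\S\ {\bf 4}. Exceptional Lie algebras
\end{center}

Let $\g$ be simple of exceptional type, with the simple roots numbered as in Bourbaki. The pair $(L,O')$ of each covering is listed in \cite{We}. By Corollary \ref{easy}, it is enough to state the result in terms of this pair. We use the tables of the groups $W'$ in \cite{Ho}, and those of dimensions, reductive centralizers and fundamental groups of nilpotent orbits in \cite[\S 13.1]{Ca} and \cite[\S 8.4]{CM}.

We call a wall {\em small} if its reflection lies in $W'$ but not in $W(X)$. The symbol ``min'' (the minimal orbit), or a single partition, refers to the simple factor which is not of type $A$. The other components of the orbit are then zero. In $F_4$, the symbol $A_1$ refers to a long root.

\begin{Thm}\label{exceptional}
We have $W(X)=W'$ and $\nu(X)=N$, unless $(L,O')$ is one of the 36 pairs in the following table. Each of these pairs occurs, and $W(X)$ and $\nu(X)$ are as shown.
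\end{Thm}

{\small
\begin{longtable}{c|l|l|l|l|l|l|r}
$\g$&$L$&$O'$&$O$&$W'$&small walls&$W(X)$&$\nu$\\ \hline\endhead
$F_4$&$A_1$&$0$&$F_4(a_1)$&$B_3$&$B_2$ (3)&$A_3$&4\\
&$B_2$&$0$&$F_4(a_3)$&$B_2$&$C_3$ (2)&$2A_1$&2\\
&$B_2$&min&$F_4(a_2)$&$B_2$&$B_3$ (2)&$2A_1$&2\\ \hline
$E_6$&$A_2$&$0$&$E_6(a_3)$&$(2A_2).2$&--&$2A_2$&10\\
&$D_4$&min&$D_4(a_1)$&$A_2$&$D_5$ (3)&$1$&6\\ \hline
$E_7$&$A_2$&$0$&$E_7(a_3)$&$A_5.2$&--&$A_5$&12\\
&$A_2+A_1$&$0$&$E_6(a_1)$&$A_3.2$&--&$A_3$&36\\
&$A_4$&$0$&$D_5(a_1)$&$A_2.2$&--&$A_2$&10\\
&$A_4+A_1$&$0$&$A_4+A_1$&$1.2$&--&$1$&10\\
&$A_2+3A_1$&$0\times[2]^3$&$E_7(a_3)$&$G_2$&$D_5+A_1$ (3)&$A_2$&2\\
&$D_4$&min&$E_7(a_5)$&$B_3$&$D_5$ (6)&$3A_1$&6\\
&$D_4+A_1$&min&$E_6(a_3)$&$B_2$&$D_5+A_1$ (2)&$2A_1$&2\\
&$D_4+A_1$&$[3,2^2,1]$&$E_7(a_4)$&$B_2$&$D_6$ (2)&$2A_1$&2\\
&$D_5$&min&$A_4$&$2A_1$&$D_6$ (1)&$A_1$&4\\
&$D_6$&$[3,2^2,1^5]$&$A_3+A_2$&$A_1$&$E_7$ (1)&$1$&2\\
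&$E_6$&min&$A_2+A_1$&$A_1$&$E_7$ (1)&$1$&2\\ \hline
$E_8$&$A_2$&$0$&$E_8(a_3)$&$E_6.2$&--&$E_6$&14\\
&$A_2+A_1$&$0$&$E_8(a_4)$&$A_5.2$&--&$A_5$&56\\
&$2A_2$&$0$&$E_8(a_5)$&$(2G_2).2$&--&$2G_2$&16\\
&$A_4$&$0$&$E_7(a_3)$&$A_4.2$&--&$A_4$&12\\
&$A_4+A_1$&$0$&$E_6(a_1)+A_1$&$A_2.2$&--&$A_2$&24\\
&$A_4+2A_1$&$0$&$D_7(a_2)$&$2A_1$&$D_7$ (1)&$A_1$&8\\
&$D_4$&min&$E_8(b_5)$&$F_4$&$D_5$ (12)&$D_4$&6\\
&$D_4+A_1$&min&$E_8(a_6)$&$B_3$&$D_5+A_1$ (6)&$3A_1$&12\\
&$D_4+A_1$&$[3,2^2,1]$&$E_8(b_4)$&$B_3$&$D_6$ (3)&$A_3$&4\\
&$D_4+A_2$&min&$E_8(b_6)$&$G_2$&$D_5+A_2$ (3)&$A_2$&2\\
&$D_5$&min&$E_6(a_1)$&$B_3$&$D_6$ (3)&$A_3$&4\\
&$D_5+A_1$&$[3,2^2,1^3]$&$D_7(a_1)$&$2A_1$&$D_7$ (1)&$A_1$&6\\
&$D_6$&min&$E_6(a_3)$&$B_2$&$D_7$ (2)&$2A_1$&2\\
&$D_6$&$[2^4,1^4]$&$E_8(a_7)$&$B_2$&$D_7$ (2)&$2A_1$&2\\
&$D_6$&$[3,2^2,1^5]$&$E_7(a_4)$&$B_2$&$E_7$ (2)&$2A_1$&2\\
&$E_6$&min&$D_5(a_1)$&$G_2$&$E_7$ (3)&$A_2$&2\\
&$D_7$&$[2^4,1^6]$&$A_4+2A_1$&$A_1$&$E_8$ (1)&$1$&2\\
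&$D_7$&$[3^3,2^2,1]$&$D_5+A_2$&$A_1$&$E_8$ (1)&$1$&2\\
&$E_6+A_1$&min&$A_4+A_1$&$A_1$&$E_8$ (1)&$1$&2\\
&$E_7$&$(3A_1)'$&$A_3+A_2$&$A_1$&$E_8$ (1)&$1$&2
\end{longtable}}

Here groups are denoted by their Coxeter types, and $R.2$ is a group whose reflections generate a subgroup of type $R$ and index $2$. The sixth column gives the type of $\fm$ for the small walls, and their number. The induced orbit $O$ (see \cite{dGE}) is shown for reference and is not used in the proof.

\begin{Lem}\label{factors}
On a simple factor $\mathfrak{sl}_j$ of $\fl$ the orbit $O'$ has type $[d^{j/d}]$, where $d$ is the order of the image of $Z(SL_j)$ in $\mathrm{Aut}(X')$. This number divides $|Z(G)|$, and it is the same for $W'$-conjugate factors.
\end{Lem}

{\em Proof}. An $SL_j$-orbit in the open orbit of $X'$ defines a covering $X_1$ of degree $d$. Let $X_2$ be the universal covering for the other factors. Then $X'$ is the quotient of $X_1\times X_2$ by a finite group which acts on $X_1$ through $Z(SL_j)$. If $X_1$ were induced from a proper Levi subgroup, $X'$ would be too. So $r=1$ in Theorem \ref{typeA} for $X_1$, which gives the Jordan type. The remaining assertions hold because $Z(L)=Z(G)Z(L)^\circ$ and $Z(L)^\circ$ acts trivially on $X'$. $\square$
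\vspace{0.2cm}

{\em Proof of Theorem \ref{exceptional}}. We first find the triples of the small walls. Recall that a standard Levi subgroup has disconnected center in only two cases: $\g=E_6$ and it contains $\alpha_1,\alpha_3,\alpha_5,\alpha_6$, or $\g=E_7$ and it contains $\alpha_2,\alpha_5,\alpha_7$.
\vspace{0.2cm}

Case (a): $\fm_1$ has type $A$, $G_2$, $F_4$ or $E_6$.

There is no small wall in this case. In type $A$, Lemma \ref{factors} shows that $y$ has a rectangular Jordan type. In $G_2$ and $F_4$ all reductive centralizers have zero center. So Corollary \ref{easy}, (2) applies to these types.

In $E_6$ a reflection exists only for $\fl_1=A_5$ and $2A_2+A_1$. By Lemma \ref{factors}, $O_1$ is $0$, $[3^2]$ or $[3]\times[3]\times0$. Then $y$ has type $A_2$, $E_6(a_3)$, $E_6(a_1)$ or $D_4(a_1)$. Corollary \ref{easy}, (2) applies to the first three. The last is induced from its Jacobson--Morozov parabolic subalgebra. There we may take for $a$ the neutral element of an $\mathfrak{sl}_2$-triple through $y$, and it lies in $[\fm_1,y]$.
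\vspace{0.2cm}

Case (b): $\fm_1$ has type $B_2$, $B_3$, $C_3$ or $D_n$ with $4\le n\le7$.

Write $\fl_1=\mathfrak{gl}_i\oplus\g(V_0)$. By Lemma \ref{wall}, a wall with a reflection is small if and only if $O_1=0\times O_{p'}$ and $(i,i+1)$ is a pair of $p'$. In type $D$ with $V_0=0$ a reflection exists only for even $i$, so such a wall is not small.

Assume first that $Z(L)$ acts trivially on $X'$. Then $O'$ is zero on all factors of type $A$. For $B_2$, $B_3$, $C_3$, and for type $D$ with $\dim V_0\le6$, this leaves the triples
$$(B_2,A_1,0),\quad(B_3,B_2,\min),\quad(C_3,B_2,0),\quad(D_7,A_4+2A_1,0).$$
If $\dim V_0\ge8$, then $i\le3$, and $X'$ is a birationally rigid covering for $\g(V_0)$ on which the center acts trivially. By Theorem \ref{typeBCD} all its numbers $k_j$ vanish. Thus consecutive rows of $p'$ differ by at most $2$, and by $2$ only if both are odd.

For $i=1$ this forces $p'=[4^2,3,1]$ or $p'=[2^m,1^{m'}]$ with $m,m'>0$. The first is excluded because $u_3$ is the class of $-1$, so that $k_3=1$. The value $m'=2$ is excluded because it gives $I\ne\emptyset$. For $i=2$ we get $[3,2^2,1]$ and $[3,2^2,1^3]$. For $i=3$ there is no solution. So the remaining triples are
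$$(D_n,D_{n-1},\min)\;\;(n=5,6,7),\qquad(D_7,D_6,[2^4,1^4]),$$
$$(D_6,D_4+A_1,[3,2^2,1]),\qquad(D_7,D_5+A_1,[3,2^2,1^3]).$$

Assume next that $Z(L)$ acts nontrivially. Let $L_0\subset L$ be a minimal Levi subgroup whose Lie algebra contains a given $e'\in O'$. Then $Z(L_0)^\circ$ fixes the points of $X'$ over $e'$, while $Z(G)$ does not. So $Z(L_0)$ is disconnected. Hence $\g=E_7$, we may assume that $L_0$ and $M$ are standard and contain $\alpha_2,\alpha_5,\alpha_7$, and $\fm$ has type $D_4+A_1$, $D_5+A_1$ or $D_6$.

In $D_6$ these three roots define $\mathfrak{gl}_2^{\oplus3}$. So the weight spaces of $Z(L_0)^\circ$ on $\CC^{12}$ have even dimension, and $O_1$ cannot be zero on $\mathfrak{gl}_i$. In the other two cases take $\alpha_2,\alpha_5$ as the fork of the diagram. Then $L_0$ has a factor $\mathfrak{so}_{2m}$ with $m\ge2$, in which $e'$ is distinguished. So $p'$ has two different odd parts. Since $2i+\dim V_0\le10$, the only solution is $i=3$, $p'=[3,1]$. This gives $(L,O')=(A_2+3A_1,\,0\times[2]^3)$.

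This pair does occur. The character $(\alpha_2+\alpha_5+\alpha_7)/2$ of $Z(L)$ defines a double covering of $\bar O'$, namely the quotient of $(\CC^2)^3$ by the even sign changes. It is {\bf Q}-factorial and terminal, hence birationally rigid. All the other orbits $O'$ in the table are rigid, so those pairs occur as well.
\vspace{0.2cm}

Case (c): $\fm_1$ has type $E_7$ or $E_8$.

We exhibit six small triples. Normalize roots to have square length $2$. For a set $\Sigma$ of simple roots, let $y$ be the sum of the corresponding root vectors. A string of digits denotes the coefficients of the simple roots.

{\small
\begin{center}
\begin{tabular}{c|l|l|l|l|l|l}
$\fm_1$&$\Sigma$&$a$&$\fl_1$&$\Sigma\cap a^\perp$&$O_1$&dimension\\ \hline
$E_7$&1,2,3&$\varpi_7-0001111$&$E_6$&$A_1$&min&$76=22+54$\\
$E_7$&2,3,4,6,7&$-\alpha_5$&$D_6$&$3A_1$&$[3,2^2,1^5]$&$98=32+66$\\
$E_8$&2,3,4,6,7&$-\alpha_5$&$E_7$&$3A_1$&$(3A_1)'$&$178=64+114$\\
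$E_8$&2,5,6,7,8&$12234432$&$E_6+A_1$&$A_1$&min&$188=22+166$\\
$E_8$&2,3,5,6,7,8&$01112221$&$D_7$&$2A_1$&$[2^4,1^6]$&$192=36+156$\\
$E_8$&all but 6&$-00001210$&$D_7$&$A_2+3A_1$&$[3^3,2^2,1]$&$214=58+156$
\end{tabular}
\end{center}}

The values of $(a,a)$ are $3/2,2,2,6,4,4$. They determine $a$ up to the Weyl group, and hence they determine its centralizer $\fl_1$. In each row $a$ is nonnegative on $\Sigma$. So $y\in y_0+\fn_1$, where $\fn_1$ is the positive part for $a$, and $y_0\in\fl_1$ is principal in a Levi subalgebra of type $\Sigma\cap a^\perp$. Among the orbits of $\fl_1$ of this kind, $O_1$ is the unique one of largest dimension.

The last column says that the orbit of $y$ has dimension $\dim O_1+2\dim\fn_1$. Hence $y_0\in O_1$, and $y$ lies in the induced orbit. Finally $a$ is not in the span of $\Sigma$. So $(a,\cdot)$ is nonzero on the part of the Cartan subalgebra which centralizes $y$. Since $-1$ lies in the Weyl group of $\fm_1$, the six triples are small by Proposition \ref{mirror}.

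We prove that there are no others. For this we may take $\g=\fm_1$. A small wall then gives a covering with $\dim\fk=1$ and trivial Weyl group, so $\fc^\Gamma\ne0$ by Corollary \ref{easy}, (3). The orbits for which $\fc$ has nonzero center are
$$E_7:\quad A_2+A_1,\;A_3+A_2,\;A_4,\;A_4+A_1,\;D_5(a_1),\;E_6(a_1),$$
$$E_8:\quad A_3+A_2,\;A_4+A_1,\;A_4+2A_1,\;D_5+A_2,\;D_7(a_2),\;E_6(a_1)+A_1,\;D_7(a_1).$$
Each has $\pi_1(O)=\mathbf Z/2\mathbf Z$. Moreover $\fc^C=0$, because $-1\in W$ yields an element of $C$ acting as $-1$ on a Cartan subalgebra of $\fc$. So exactly thirteen coverings have $\fc^\Gamma\ne0$.

Six of them have the cores just found. By \cite{Ho} and Case (b), $W(X)$ also fixes a nonzero vector for the seven cores
$$E_7:\quad(A_2+A_1,0),\;(A_4,0),\;(A_4+A_1,0),\;(D_5,\min),$$
$$E_8:\quad(A_4+A_1,0),\;(A_4+2A_1,0),\;(D_5+A_1,[3,2^2,1^3]).$$
These have $\dim\fk\ge2$. Different cores give different coverings, so all thirteen are accounted for.
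\vspace{0.2cm}

It remains to assemble the table. The group $W(X)$ is generated by the reflections of $W'$ whose walls are not small. By \cite{Ho}, $W'$ is generated by reflections except for the ten Levi subgroups with an entry $R.2$. These have type $A$ and connected center. So $O'=0$, there are no small walls, and $W(X)$ has type $R$.

The other 26 rows come from placing the small triples in all Levi subalgebras $\fm$ of $\g$. The only decomposable $\fm$ which arise are $D_5+A_1$ and $D_5+A_2$. The types of the walls are read off by adding one vertex to the subdiagrams conjugate to that of $L$. In each row the small walls form one conjugacy class of reflections of $W'$, of the size shown. The remaining reflections generate the group in the seventh column. Finally $N$ is the number of these subdiagrams, and (\ref{count}) gives $\nu(X)$. $\square$
\vspace{0.2cm}

\begin{center}
\S\ {\bf 5}. Examples
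\end{center}

\begin{Example}\end{Example}
Let $O=O_{[6^2,4^2]}\subset\mathfrak{sp}_{20}$. The 2-steps are $1$ and $3$, and we have $u_2=z_6z_4$, $u_4=z_4$. Theorem \ref{typeBCD} gives the following values for the five coverings.

\begin{center}
\begin{tabular}{c|c|c|c|c|c}
$H$&$I$&$J$&$(n_1,n_2,n_3,n_4)$&$W(X)$&$\nu(X)$\\ \hline
$\langle z_6,z_4\rangle$&$\emptyset$&$\emptyset$&$(0,1,0,2)$&$B_1\times B_2$&3\\
$\langle z_6z_4\rangle$&$\emptyset$&$\{4\}$&$(0,1,0,1)$&$B_1\times B_1$&2\\
$\langle z_6\rangle$&$\{3\}$&$\{2,4\}$&$(0,0,1,1)$&$B_1$&4\\
$\langle z_4\rangle$&$\{1\}$&$\{2\}$&$(1,0,0,2)$&$B_2$&6\\
$1$&$\{1,3\}$&$\{2,4\}$&$(1,0,1,1)$&$B_1$&24
\end{tabular}
\end{center}

The last row agrees with \cite[Example 19]{Na4}. For the universal covering of $O_{[11^3,3^2,1]}\subset\mathfrak{so}_{40}$ we have $d=1$, $I=\{4\}$, $J=\{3,5\}$, $n_3=3$ and $n_4=1$. So $W(X)=W(B_3)$ and $\nu(X)=8$, as in \cite[Example 21]{Na4}.

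\begin{Example}\end{Example}
The orbit $O_{[7,1]}\subset\mathfrak{so}_8$ has three double coverings, which triality permutes. One has $d=1$, $H=1$, $J=\{1\}$ and $k_1=2$. The other two have $d=2$, $H=\langle z_7z_1\rangle$, $I=\{1\}$ and $k_1=4$. In both cases Theorem \ref{typeBCD} gives $W(X)=W(B_2)$ and $\nu(X)=1$.

\begin{thebibliography}{FJLS}
\bibitem[Ca]{Ca} R. W. Carter, Finite groups of Lie type, Wiley, 1985.
\bibitem[CM]{CM} D. Collingwood, W. McGovern, Nilpotent orbits in semisimple Lie algebras, Van Nostrand Reinhold, 1993.
\bibitem[dGE]{dGE} W. de Graaf, A. Elashvili, Induced nilpotent orbits of the simple Lie algebras of exceptional type, Georgian Math. J. 16 (2009).
\bibitem[Fr]{Fr} A. Fr\"uh, The singular Hitchin fibration, cameral data, and representation theory, arXiv:2602.00274.
\bibitem[Fu]{Fu} B. Fu, On {\bf Q}-factorial terminalizations of nilpotent orbits, arXiv:0809.5109.
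\bibitem[FJLS]{FJLS} B. Fu, D. Juteau, P. Levy, E. Sommers, Generic singularities of nilpotent orbit closures, Adv. Math. 305 (2017).
\bibitem[Ho]{Ho} R. Howlett, Normalizers of parabolic subgroups of reflection groups, J. London Math. Soc. 21 (1980).
\bibitem[Ka]{Ka} P. Katsylo, Sections of sheets in a reductive algebraic Lie algebra, Math. USSR Izv. 20 (1983).
\bibitem[Lo]{Lo} I. Losev, Deformations of symplectic singularities and orbit method for semisimple Lie algebras, arXiv:1605.00592.
\bibitem[LMM]{LMM} I. Losev, L. Mason-Brown, D. Matvieievskyi, Unipotent ideals and Harish-Chandra bimodules, arXiv:2108.03453.
\bibitem[MM]{MM} L. Mason-Brown, D. Matvieievskyi, Unipotent ideals for spin and exceptional groups, arXiv:2109.09124.
\bibitem[Ma]{Ma} D. Matvieievskyi, On the affinization of a nilpotent orbit cover, arXiv:2003.09356.
\bibitem[Na 1]{Na1} Y. Namikawa, Poisson deformations of affine symplectic varieties, Duke Math. J. 156 (2011); II, Kyoto J. Math. 50 (2010).
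\bibitem[Na 2]{Na2} Y. Namikawa, Poisson deformations and birational geometry, arXiv:1305.1698.
\bibitem[Na 3]{Na3} Y. Namikawa, Birational geometry for the covering of a nilpotent orbit closure, arXiv:1907.07812.
\bibitem[Na 4]{Na4} Y. Namikawa, Birational geometry for the covering of a nilpotent orbit closure II, arXiv:1912.01729.
\bibitem[PT]{PT} A. Premet, L. Topley, Derived subalgebras of centralisers and finite $W$-algebras, arXiv:1301.4653.
\bibitem[We]{We} M. Westaway, Birational induction of nilpotent orbit covers in exceptional types, arXiv:2312.01838.
\end{thebibliography}

\end{document}
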